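# A short proof of the Farey-recursive solution of the Sakuma–Weeks gluing equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chesebro proved that the gluing equations of a Sakuma–Weeks complex are solved by ratios of Farey recursive polynomials $Q$, and that closing the complex to a two-bridge link complement adds the single equation $Q(\alpha)=0$. We prove this by carrying one cyclically symmetric formula through the layers. We then show that $Q(\alpha)$ has exactly one geometric root, and that this root gives a complete structure. Existence and uniqueness come from counting the roots of a polynomial in an explicit open set. Neither the Guéritaud–Futer theorem nor Mostow–Prasad rigidity is used.

## 1. The theorem

The definitions are those of [C], in lighter notation. Write $\mathbb H$ for the open upper half-plane and $\frac pq\oplus\frac rs=\frac{p+r}{q+s}$.

**The funnel.** Fix a rational $\alpha\in(0,\frac12)$ with $\alpha\ne\frac13$. Start from $e_0=[\frac01,\frac11]$ and $o_0=\frac10$. Given $e_j=[l_j,r_j]$, put $m_j=l_j\oplus r_j$. If $m_j\neq\alpha$, let $e_{j+1}$ be whichever of $[l_j,m_j]$ and $[m_j,r_j]$ contains $\alpha$, and let $o_{j+1}$ be the discarded endpoint.

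The process stops at $m_{n+1}=\alpha$, with $n\ge1$. Put
$$V=\{0,1,m_0,\dots,m_n\}.$$
Always $m_0=\frac12$, $m_1=\frac13$ and $o_1=1$. Call $\alpha$ *hyperbolic* if $1/\alpha\notin\mathbb Z$, or equivalently if $l_{n+1}\ne0$.

**The polynomials.** Let $c_j$ be the common endpoint of $e_{j-1}$ and $e_j$, with $c_0=0$. Then $m_j=o_j\oplus c_j\oplus c_j$. Put $d(p/q)=(-1)^px^q$, $Q(\frac10)=0$, $Q(0)=Q(1)=1$, and
$$Q(m_j)=Q(l_j)Q(r_j)-d(c_j)Q(o_j),\qquad Z(e_j)=-\frac{d(r_j)\,Q(l_j)^2}{d(l_j)\,Q(r_j)^2}.$$
Setting $x=0$ shows that every $Q(m_j)$ has constant term $1$. Also $Z(e_1)=x$.

**The gluing equations.** The Sakuma–Weeks complex [SW] has $n$ layers. Layer $j$ consists of two ideal tetrahedra, both given the shape $z_j$. In each, the pairs of opposite edges have labels $(o_j,m_j)$, $(l_j,l_j)$, $(r_j,r_j)$ and parameters $z_j$, $1/(1-z_j)$, $1-1/z_j$. The contribution of layer $j$ at an edge labelled $v$ is $g_j(v)$, where
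$$g_j(o_j)=g_j(m_j)=z_j,\qquad g_j(l_j)=(1-z_j)^{-2},\qquad g_j(r_j)=(1-1/z_j)^2,$$
and $g_j(v)=1$ otherwise. Let $P(v)=g_1(v)\cdots g_n(v)$.

A fold at the top identifies the edges labelled $0$ and $1$. For $2\le j\le n+1$, the equation of the label $o_j$ is
$$E_j:\qquad P(o_j)=1\ \text{ if } o_j\ne0,\qquad\quad P(0)P(1)=-1\ \text{ if } o_j=0 .$$
The *open system* is $E_2,\dots,E_n$. The labels $o_{n+1},l_{n+1},r_{n+1}$ lie on the lower boundary and contribute no equation to it.

If $\alpha$ is hyperbolic, a fold at the bottom identifies the edges labelled $l_{n+1}$ and $r_{n+1}$. This gives an ideal triangulation of the complement $X_\alpha$ of the two-bridge link of slope $\alpha$, with $2n$ tetrahedra and $2n$ edges [SW]. The *closed system* consists of $E_2,\dots,E_{n+1}$ and
$$P(l_{n+1})P(r_{n+1})=-1.$$
These two systems are the "$G$-invariant Thurston gluing equations" of [C]. The closed system implies that the parameters around each edge of $X_\alpha$ multiply to $1$. A solution is *positive* if it lies in $\mathbb H^n$.

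The main theorem of [C], from the section "Solving the gluing equations using Farey recursion", is the following.

**Theorem A.**

1. *The open system has exactly one solution in $\mathbb Q(x)^n$ with $z_1=x$, namely $z_j=Z(e_j)$.*
2. *A number $\xi\in\mathbb H$ is the first coordinate of a positive solution of the open system if and only if $Z(e_j)(\xi)\in\mathbb H$ for $1\le j\le n$. The solution is then $z_j=Z(e_j)(\xi)$.*
3. *For hyperbolic $\alpha$, this positive solution solves the closed system if and only if $Q(\alpha)(\xi)=0$.*

Its companion, from the section "Completeness" of [C], says that the geometric root exists and is unique.

**Theorem B.** *For hyperbolic $\alpha$, the closed system has exactly one positive solution. It defines a complete hyperbolic structure on $X_\alpha$.*

## 2. Earlier proofs, and what is new

Sakuma and Weeks [SW, §II.5] first reduced the gluing equations to one polynomial equation. Chesebro [C] gave the formulation above. His proof of Theorem A uses a determinant lemma, a lemma on edge parameters and a lemma on products along fans, each with two cases. A three-case induction and a separate argument for the bottom fold follow.

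His proof of Theorem B builds developed domains from a second family of polynomials. It takes uniqueness from Mostow–Prasad rigidity. It takes existence from Guéritaud and Futer [GF], who maximize volume over angle structures and then exclude degenerate maxima. A different route to existence, through cone manifolds, is outlined in [ASWY].

Theorems A and B are therefore known. What is new here is their proofs.

- **Theorem A** follows from the invariant (4) below. Its inductive step does not distinguish left turns from right turns and involves no fans. The top fold is its initial value, and the bottom fold is read from its final value. Section 3 is the entire proof, and it quotes no result.
- **Theorem B** follows from a telescoping sum, a discrete maximum principle and continuity of roots. This reproves the theorem of [GF] that these triangulations are geometric. It also characterizes the geometric root by quadrant conditions (Proposition 3), which I have not seen elsewhere. Beyond the topological description of the triangulation, the only geometric input is Thurston's standard completeness criterion.

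Several ingredients are borrowed. The function $\phi$ below is a Markoff map in the sense of Bowditch [B]. Its connection with two-bridge links is developed in [ASWY] and [LS], and [C] uses such a rescaling to compare $Q$ with the Riley polynomial. Up to sign, (4) is the expression of cluster $y$-variables through cluster variables, which Hikami and Inoue [HI] apply to these triangulations. The path $\phi(\alpha)\in[0,\infty)$ is suggested by the extended pleating rays of [ASWY]. Lemma 1 is Green's identity for a three-term recurrence, and §4.3 uses Penner's horocyclic lengths [P].

## 3. Proof of Theorem A

Let $x$ be an indeterminate or a nonzero complex number. Write $x=u^{-2}$, working in $\mathbb C(u)$ in the first case. Put
$$\phi(p/q)=i^pu^q\,Q(p/q),$$
and let $O_j,L_j,R_j,M_j$ be the values of $\phi$ at $o_j,l_j,r_j,m_j$. Thus
$$(O_0,L_0,R_0,M_0)=(0,\,u,\,iu,\,iu^2).$$
The factor $i^pu^q$ is multiplicative under $\oplus$, and its square is $1/d(p/q)$. So the definitions of $Q$ and $Z$ become
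$$O_j+M_j=L_jR_j,\qquad Z(e_j)=-L_j^2/R_j^2. \tag{1}$$
We also have
$$O_jM_j=L_j^2+R_j^2. \tag{2}$$
Indeed, the symmetric equation $a^2+b^2+c^2=abc$ holds for $(O_0,L_0,R_0)$. If it holds for $(O_j,L_j,R_j)$, then by (1) the roots of $T^2-L_jR_jT+L_j^2+R_j^2$ are $O_j$ and $M_j$. This gives (2). It also gives the equation for $(M_j,L_j,R_j)$, which is a permutation of the next triple.

**The invariant.** Consider the running products
$$A_j(v)=A_0(v)\,g_1(v)\cdots g_j(v),$$
where $A_0(0)=-x$, $A_0(1)=1/x$, and $A_0(v)=1$ otherwise. No layer after the $j$th has the label $o_j$. In particular $P(1)=z_1$. So, given $z_1=x$, the equation $E_j$ reads
$$z_j\,A_{j-1}(o_j)=1, \tag{3}$$
where we set $z_{n+1}=1$. For $j=1$, equation (3) is the normalization $z_1=x$ itself.

We claim that, as long as $M_0,\dots,M_j$ are nonzero, the first $j\le n$ equations (3) are equivalent to $z_k=Z(e_k)$ for $1\le k\le j$, and that they imply
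$$A_j(v)=-\frac{\phi(v')^2}{\phi(v'')^2}\quad\text{for each cyclic rotation }(v',v,v'')\text{ of }(l_j,m_j,r_j). \tag{4}$$

For $j=0$, formula (4) gives the values $-x,\,1,\,1/x$ at $0,\frac12,1$, as required. Assume it for $j-1$. Whichever endpoint was discarded, $(l_{j-1},m_{j-1},r_{j-1})$ is a cyclic rotation of $(o_j,l_j,r_j)$. Hence
$$A_{j-1}(o_j)=-\frac{R_j^2}{L_j^2},\qquad A_{j-1}(l_j)=-\frac{O_j^2}{R_j^2},\qquad A_{j-1}(r_j)=-\frac{L_j^2}{O_j^2}. \tag{5}$$
So (3) says exactly that $z_j=-L_j^2/R_j^2=Z(e_j)$. Then (2) gives
$$1-z_j=O_jM_j/R_j^2,\qquad 1-1/z_j=O_jM_j/L_j^2.$$
If $M_j\neq0$, multiplying $A_{j-1}$ by $g_j$ and using $A_{j-1}(m_j)=1$ gives
$$A_j(l_j)=-\frac{R_j^2}{M_j^2},\qquad A_j(m_j)=-\frac{L_j^2}{R_j^2},\qquad A_j(r_j)=-\frac{M_j^2}{L_j^2}.$$
This is (4), and the claim is proved.

**Part 1.** No $M_j$ vanishes, because $Q(m_j)$ has constant term $1$. Apply the claim with $j=n$.

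**Part 2.** Take $x=\xi$. If $M_0,\dots,M_n$ are nonzero, apply the claim. Otherwise let $M_j$ be the first to vanish. The computation above then forces $z_j=Z(e_j)(\xi)=1$, so both conditions in part 2 fail.

**Part 3.** By the proof of part 2, $\phi$ has no zero on $V$, so (5) holds for $j=n+1$. Since $\alpha$ is hyperbolic, $P=A_n$ at $l_{n+1}$ and $r_{n+1}$. By (5), the two additional equations are
$$-R_{n+1}^2/L_{n+1}^2=1\qquad\text{and}\qquad L_{n+1}^2/R_{n+1}^2=-1.$$
By (2), each is equivalent to $O_{n+1}M_{n+1}=0$, and hence to $Q(\alpha)(\xi)=0$. ∎

## 4. Proof of Theorem B

From now on $\alpha$ is hyperbolic and $u$ is a complex variable. By (1), each $\phi(p/q)$ with $p/q\in V\cup\{\alpha\}$ is a polynomial in $u$. Its leading term is $i^pu^q$.

For $v\in V$, put $y(v)=\operatorname{Im}\phi(v)$ if $v>\alpha$, and $y(v)=-\operatorname{Im}\phi(v)$ if $v<\alpha$. Define the open set
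$$U=\{u\in\mathbb C:\ \operatorname{Re}\phi(v)>0\text{ and }y(v)>0\text{ for all }v\in V\}.$$
So $u\in U$ means that $\phi$ sends the vertices to the right of $\alpha$ into the first quadrant, and those to its left into the fourth.

Note that $0\notin\overline U$. Indeed, if $u=a-ib\in U$, then $b>0$ and
$$0<\operatorname{Re}\phi(\tfrac13)=\operatorname{Re}(iu^3-iu)=b(3a^2-b^2-1),$$
so $a^2>\frac13$.

### 4.1 Roots cannot cross the boundary of $U$

For $0\le j\le n+1$, put
$$W_j=\operatorname{Im}(R_j\overline{L_j})=y(r_j)\operatorname{Re}L_j+y(l_j)\operatorname{Re}R_j. \tag{6}$$

**Lemma 1.** *Suppose $\phi(\alpha)=t$ is real. Let $v\in V$ be an endpoint of exactly $e_a,\dots,e_b$, and let $v_a,\dots,v_b$ be their other endpoints. Then*
$$y(v)\sum_{j=a}^b|\phi(v_j)|^2=W_{a-1}+W_{b+1},$$
*where $W_{-1}$ means $0$ and $W_{n+2}$ means $t\,y(v_b)$.*

*Proof.* Suppose $v<\alpha$. For $a\le j\le b$, multiply $O_j+M_j=\phi(v)R_j$ by $\overline{R_j}$ and take imaginary parts:
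$$y(v)|R_j|^2=\operatorname{Im}(R_j\overline{O_j})-\operatorname{Im}(M_j\overline{R_j}).$$
For $j<b$ we have $(O_{j+1},R_{j+1})=(R_j,M_j)$. So the sum telescopes to
$$\operatorname{Im}(R_a\overline{O_a})+\operatorname{Im}(R_b\overline{M_b}).$$
These terms are $W_{a-1}$ and $W_{b+1}$, since $e_{a-1}=[o_a,r_a]$ and $e_{b+1}=[m_b,r_b]$. At the two ends, use $O_0=0$ and $M_{n+1}=t$. For $v>\alpha$, exchange left and right and conjugate. ∎

**Lemma 2.** *If $u\in\overline U$ and $\phi(\alpha)=t\ge0$, then $u\in U$, and $Z(e_j)\in\mathbb H$ at $x=u^{-2}$ for $1\le j\le n$.*

*Proof. Step 1: every $y(v)$ is positive.* All terms on the right in Lemma 1 are nonnegative, and $W_0=|u|^2>0$. By that lemma, $W_k>0$ implies $y(m_k)>0$ for $k\le n$.

Suppose $j\le n+1$ is the first index with $W_j=0$. Then $L_j$ and $R_j$ are nonzero, and one of them, $M_{j-1}$, is not real. By (6), both are purely imaginary. By (1) and (2), $O_j$ and $M_j$ have real sum and negative product, so one of them is a negative real number. This contradicts $u\in\overline U$ and $t\ge0$.

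Hence $W_0,\dots,W_{n+1}>0$. As $\alpha$ is hyperbolic, no vertex lies on both $e_0$ and $e_{n+1}$. So Lemma 1 gives $y(v)>0$ for all $v\in V$.

*Step 2: a maximum principle.* Let $\theta(v)=\arg\phi(v)\in[-\frac\pi2,\frac\pi2]$. This is negative for $v<\alpha$ and positive for $v>\alpha$. Put $\theta(\alpha)=0$ and
$$\delta_j=\theta(r_j)-\theta(l_j),\qquad \delta=\max_{0\le j\le n+1}\delta_j\ \ge\ \delta_0=\tfrac\pi2 .$$

Call $j\in\{1,\dots,n+1\}$ *bad* if $\delta_j=\delta$ and $M_j\ne0$. Suppose $j$ is bad. Comparing $e_j$ with its neighbouring intervals shows that $\theta(o_j)$ and $\theta(m_j)$ lie in $[\theta(l_j),\theta(r_j)]$.

The open sector of arguments $(2\theta(l_j),2\theta(r_j))$ has angle at least $\pi$. Its complement is therefore a convex cone, and contains $L_j^2+R_j^2=O_jM_j$. It follows that $\theta(o_j)$ and $\theta(m_j)$ both equal $\theta(l_j)$, or both equal $\theta(r_j)$. Thus $j\le n$, the vertices $o_j$ and $m_j$ lie on the same side of $\alpha$, and $\delta_{j-1}=\delta_{j+1}=\delta$.

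So if one index is bad, then all of $1,\dots,n$ are bad. Now $m_j$ and $o_{j+1}$ always lie on the same side of $\alpha$. Hence $m_1,\dots,m_n$ all lie on the side of $o_1=1$. This gives $l_{n+1}=0$, contradicting hyperbolicity.

No index is bad, so the maximum $\delta$ is attained only at $j=0$, or at $j=n+1$ with $M_{n+1}=0$. In both cases $L_j^2+R_j^2=0$, so $\delta=\frac\pi2$. Therefore $0<|\theta(v)|<\frac\pi2$ on $V$, which means $u\in U$. For $1\le j\le n$ we have $\delta_j<\frac\pi2$, so $\arg Z(e_j)=\pi-2\delta_j\in(0,\pi)$. ∎

### 4.2 Existence and uniqueness

**Proposition 3.** *The polynomial $\phi(\alpha)$ has exactly one root $u_*$ in $U$, and this root is simple. The number $\xi=u_*^{-2}$ is the one and only root of $Q(\alpha)$ with $Z(e_j)(\xi)\in\mathbb H$ for $1\le j\le n$.*

*Proof. Counting.* The roots of $\phi(\alpha)=t$ vary continuously with $t\in[0,\infty)$. By Lemma 2 they never lie on $\partial U$. So the number of them in $U$, counted with multiplicity, is constant. We compute it as $t\to\infty$.

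Write $\alpha=p/q$. The roots are $u=t^{1/q}(\omega+o(1))$, one for each solution $\omega$ of $i^p\omega^q=1$.

For $\omega=e^{-i\pi\alpha/2}$, the number $\phi(a/b)$ has argument $\frac\pi2(a-b\alpha)+o(1)$. The quantity $a-b\alpha$ is additive under $\oplus$. By induction it lies in $(-1,0)$ at each $l_j$ and in $(0,1)$ at each $r_j$. So this root lies in $U$ for large $t$.

Conversely, let a root lie in $U$, and let $\theta$ denote the principal argument of $\phi$. We have $M_j=L_jR_j(1+o(1))$, and both $\theta(m_j)$ and $\theta(l_j)+\theta(r_j)$ lie in $(-\frac\pi2,\frac\pi2)$. Hence $\theta(m_j)=\theta(l_j)+\theta(r_j)+o(1)$. Starting from $\theta(1)=\theta(0)+\frac\pi2$, we get
$$0=\theta(\alpha)=\tfrac\pi2\,p+q\,\theta(0)+o(1).$$
This forces $\omega=e^{-i\pi\alpha/2}$. So the count is $1$. Taking $t=0$ gives $u_*$, and Lemma 2 shows that its shapes lie in $\mathbb H$.

*There is no other root with positive shapes.* Let $\xi$ be such a root. Then $\xi=Z(e_1)(\xi)\in\mathbb H$, so $\xi=u^{-2}$ with $u$ in the open fourth quadrant. We show that $u\in U$.

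By §3, $\phi$ has no zero on $V$. By (1) and (2), $\arg(R_j/L_j)\equiv\delta_j\pmod\pi$ for numbers $\delta_j$ with $\delta_0=\delta_{n+1}=\frac\pi2$ and $0<\delta_j<\frac\pi2$ otherwise. Define $\theta:V\to\mathbb R$ by
$$\theta(0)=\arg u,\qquad \theta(r_j)-\theta(l_j)=\delta_j.$$
Then $\theta(v)$ is an argument of $\phi(v)$ modulo $\pi$. We claim that it is one modulo $2\pi$.

This holds at $0$, $1$ and $\frac12$. Assume it at $o_j,l_j,r_j$, where $1\le j\le n$. Since $\delta_{j-1},\delta_j,\delta_{j+1}\in(0,\frac\pi2]$, both $\theta(o_j)$ and $\theta(m_j)$ lie in $[\theta(r_j)-\frac\pi2,\ \theta(l_j)+\frac\pi2]$. If the claim failed at $m_j$, then $O_jM_j$ would have the argument
$$\theta(o_j)+\theta(m_j)+\pi\ \in\ [2\theta(r_j),\ 2\theta(l_j)+2\pi].$$
But $L_j^2+R_j^2$ has an argument in $(2\theta(l_j),2\theta(r_j))$, because $2\delta_j<\pi$. This contradicts (2) and proves the claim.

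Consequently every $W_j$ is positive, and Lemma 1 with $t=0$ gives $y(v)>0$ on $V$. So $L_j$ lies below the real axis, $R_j$ lies above it, and $\arg(R_j/L_j)\in(0,\frac\pi2]$. Both therefore have positive real part. Thus $u\in U$, and $u=u_*$. ∎

By Theorem A and Proposition 3, the closed system has exactly one positive solution.

### 4.3 Completeness

We use Thurston's criterion [T, Chapters 3–4]. Positive shapes on an ideal triangulation define a hyperbolic structure if, at each edge, the parameters multiply to $1$ and the angles sum to $2\pi$. The structure is complete if horospherical triangles can be chosen at all ideal vertices of the tetrahedra so that they match across faces.

Take the positive solution. Each of the $2n$ edges of $X_\alpha$ has angle sum a positive multiple of $2\pi$. The $2n$ tetrahedra have total dihedral angle $2n\cdot2\pi$, so each sum is $2\pi$.

Give an edge labelled $v$ the weight $\lambda=|\phi(v)|>0$. This respects both folds, since $L_j^2+R_j^2=0$ for $j=0$ and $j=n+1$. Fix a small $\varepsilon>0$. In a face with ideal vertices $a,b,c$, assign to the corner at $a$ the length
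$$\varepsilon\,\lambda_{bc}/(\lambda_{ab}\lambda_{ac}).$$
At the vertex $a$ of a tetrahedron $abcd$, the three lengths opposite the edges $ab,ac,ad$ are then proportional to
$$\lambda_{ab}\lambda_{cd},\qquad\lambda_{ac}\lambda_{bd},\qquad\lambda_{ad}\lambda_{bc}.$$
In layer $j$, the products over pairs of opposite edges are in the ratio
$$|O_jM_j|:|L_j|^2:|R_j|^2=|1-z_j|:|z_j|:1.$$
These are the sides of the Euclidean triangle $(0,1,z_j)$ opposite its corners with parameters $z_j$, $1/(1-z_j)$, $1-1/z_j$. So some horosphere at $a$ cuts out a triangle with exactly the assigned side lengths.

A horocyclic arc in a corner of an ideal triangle is determined by its length. Hence these triangles match across faces, and the structure is complete. This proves Theorem B. ∎

**Example.** For the figure-eight knot, $\alpha=\frac25$ and $\phi(\alpha)=-u(u^4-u^2+1)$. At $u_*=e^{-i\pi/6}$, the values of $\phi$ at $0,\frac13,\frac12,1$ are $e^{-i\pi/6},e^{-i\pi/3},e^{i\pi/6},e^{i\pi/3}$. So $u_*\in U$, and $z_1=u_*^{-2}=e^{i\pi/3}$.
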